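\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\begin{document}

\centerline{\large\bf Universality of Quantum Field Theories on Null Surfaces}
\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask which quantum field theories are obtained when a time-like cylinder $S$ tends to a null cylinder $S_n$. For the compact scalar field, with any running of the coupling, we show that every local, unitary theory on $S_n$ with positive energy, a unique vacuum and regular correlation functions is a limit of operators whose proper size shrinks to zero. The inequivalent quantizations are thus labelled by an arbitrary quantum mechanical system, and all of them persist at the self-dual point. The same holds for the Wess-Zumino-Witten model at any running level, and for every unitary conformal field theory. The limits include a family of unitary non-Gaussian theories with finite correlation functions, whose BMS$_3$ symmetry descends from the conformal symmetry on $S$.
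\end{abstract}

\section{Introduction}

Field theories on null surfaces are now usually called Carrollian, after the contraction of the Poincar\'e group in which the speed of light goes to zero \cite{ll}. They appear on black hole horizons, at null infinity and on the world sheet of the tensionless string \cite{ruz,strings}. A null surface has no invertible metric. One way to define a theory on it is to start on a time-like surface $S$ and let $S$ approach the null surface $S_n$.

Gupta and Ydri \cite{gy} did this for a compact scalar field and for the Wess-Zumino-Witten (WZW) model, on a cylinder moving with velocity $v\to1$. They let the coupling run with $v$ and argued that only the zero modes remain. In both models they found one free parameter labelling inequivalent quantizations. They left open whether such an ambiguity is universal.

Later work has shown that free fields keep infinitely many degrees of freedom and admit several inequivalent vacua \cite{stories,compact,fpt}. It has been harder to go beyond Gaussian theories. The perturbative lattice models of Cotler et al.\ \cite{cotler} become generalized free fields in the continuum. Cotler, Dhivakar and Jensen \cite{cdj} obtain finite non-Gaussian correlations by sending the number of field components to zero, but lose the Hilbert space and conformal invariance. The much older ultralocal models of Araki, Klauder and Newman \cite{araki,klauder,newman} are unitary and non-Gaussian. They are, however, constructed directly, and to our knowledge have not been derived from a relativistic theory.

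In this paper we find all the null limits that have a unique vacuum and regular correlation functions. As in the scaling limits of Buchholz and Verch \cite{bv}, the observables are allowed to depend on $v$ along with the couplings. We require that their proper size tends to zero. Unitarity, locality, translation invariance and positivity of the energy pass to the limit, and we prove that there is no further restriction. The set of such limits is therefore the same for every unitary conformal field theory. This settles the question of universality for these theories, and enlarges the one parameter of \cite{gy} to an arbitrary quantum mechanical system.

Section 2 treats the scalar field. There we describe the possible theories on $S_n$, obtain each of them as a limit, and discuss duality. Section 3 extends the result to the WZW model and to all unitary conformal field theories, and constructs non-Gaussian limits with BMS$_3$ symmetry. Section 4 gives a summary and the limitations of the analysis. The estimate on which the construction rests is proved in the Appendix.

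\section{Scalar Field}

We use the geometry of \cite{gy}. In the space with metric $dt^2-dz^2-r^2d\theta^2$, the surface $S$ given by $z=vt$ inherits the metric
\begin{equation}
ds^2=\gamma^{-2}\,(dt^2-R^2d\theta^2),\qquad \gamma=(1-v^2)^{-1/2},\qquad R=r\gamma .
\label{metric}
\end{equation}
Signals on $S$ travel with angular velocity at most $1/R$. The null limit is $R\to\infty$ at fixed $t$ and $\theta$, and we take $R\ge1$ throughout. With $x=R\theta$, a scalar field $\phi\sim\phi+2\pi$ has the action
\begin{equation}
{\cal S}=\frac{f^2}{8\pi}\int dt\int_0^{2\pi R}dx\,\big[(\partial_t\phi)^2-(\partial_x\phi)^2\big].
\end{equation}
The coupling $f$ may be any positive function of $v$.

\subsection{Canonical Quantization}

The zero mode $\phi=Q(t)+m\theta$ has the Lagrangian $f^2R\dot Q^2/4-f^2m^2/4R$. Its momentum $f^2R\dot Q/2$ takes integer values $p$. The ground state of the sector $(p,m)$ therefore has the energy
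\begin{equation}
E_{pm}=\frac1R\Big(\frac{p^2}{f^2}+\frac{f^2m^2}{4}\Big).
\label{epm}
\end{equation}
This corrects Eqn.\ (2.27) of \cite{gy}, where the first term has $R$ in the numerator. The product of the coefficients of $p^2$ and $m^2$ is $1/4R^2$, so they cannot both have finite nonzero limits. With the running $f^2=F^2\gamma$ of \cite{gy} we get $E_{pm}\to F^2m^2/4r$.

The stress tensor provides two commuting Virasoro algebras,
\begin{equation}
[L_n,L_{n'}]=(n-n')L_{n+n'}+\frac{c}{12}(n^3-n)\delta_{n+n',0},\qquad L_n^\dagger=L_{-n},
\label{vir}
\end{equation}
and likewise for $\bar L_n$, with $c=1$. Up to a constant the Hamiltonian is $H=(L_0+\bar L_0)/R$, and $L_0-\bar L_0$ generates rotations. The normalized ground state $\Omega$ of a sector is annihilated by $L_n$ and $\bar L_n$ for $n>0$. It is an eigenvector of $L_0$ and $\bar L_0$ with eigenvalues $h,\bar h=\frac12(p/f\pm fm/2)^2$.

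The derivation below uses only Eqn.\ (\ref{vir}), these properties of $\Omega$, and the bounds
\begin{equation}
c\ge\tfrac12,\qquad h,\bar h\ge0,\qquad h+\bar h\le ER ,
\label{hyp}
\end{equation}
with $E$ independent of $v$. The last bound says that the energy of $\Omega$ stays finite. It always holds in the vacuum sector. In preparation for Section 3 we let $c$, $h$ and $\bar h$ depend on $v$ in any way consistent with Eqn.\ (\ref{hyp}).

\subsection{Oscillatory Modes}

The $n$th oscillator has frequency $|n|/R$. Modes with $n$ of order $R$ thus keep a finite nonzero energy, and a pair of them moving in opposite directions can have finite angular momentum. Such pairs are created by the local field
\begin{equation}
X_v=\frac{96}{\sqrt\pi\,c\,R^{7/2}}\;T\,\bar T,\qquad
T=\sum_nL_ne^{in\theta_-},\qquad \bar T=\sum_n\bar L_ne^{-in\theta_+},
\label{xv}
\end{equation}
where $\theta_\pm=\theta\pm t/R$. For a smooth function $u(t,\theta)$ of compact support we write $X_v(u)=\int dt\,d\theta\,uX_v$. By the energy bounds for the $L_n$ \cite{gw}, these operators are defined on the vectors in the domain of all powers of $H$, and they preserve that space.

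To describe the limit of $X_v$, let $b^\dagger(\psi)$ and $b(\psi)$ be the creation and annihilation operators on the Fock space over $L^2(S^1\times\mathbb R_+,d\theta\,d\omega)$. We denote the second quantization of a one-particle operator $B$ by $d\Gamma(B)$. The Hamiltonian on this space is $d\Gamma(\omega)$. Define
\begin{equation}
X(u)=b^\dagger(\psi_u)+b(\psi_{\bar u}),\qquad
\psi_u(\theta,\omega)=\omega^3\int dt\,e^{i\omega t}u(t,\theta).
\label{x}
\end{equation}
It is shown in the Appendix that for every $N$
\begin{equation}
\langle\Omega|X_v(u_1)\cdots X_v(u_N)|\Omega\rangle
=\langle0|X(u_1)\cdots X(u_N)|0\rangle+O(R^{-1/2}).
\label{clt}
\end{equation}
The constant in the error depends only on $N$, on $E$, and on bounds for the supports and derivatives of the $u_i$. A Gaussian limit is expected from the central limit theorem for fluctuation operators \cite{gvv} and from the power counting of \cite{cotler}. What we shall need is that Eqn.\ (\ref{clt}) is uniform in $c$, $h$ and $\bar h$, and that every positive frequency occurs in $X$.

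\subsection{Theories on the Null Surface}

We now say what is meant by a null limit. For each $v$ choose hermitian operators $A_{a,v}$, $a=1,2,\dots$, which are polynomials in smeared local fields of the model. Their test functions are to be supported in $|t|\le\tau_v$, $|\theta|\le\delta_v$, where
\begin{equation}
\delta_v+\tau_v/R\longrightarrow0 .
\label{size}
\end{equation}
By Eqn.\ (\ref{metric}), this says that the proper length and the proper duration of the support both tend to zero. Let $A_{a,v}(t,\theta)$ be the translated operator. For smooth real $g$ put
\begin{equation}
\Phi_{a,v}(t,g)=\int d\theta\,g(\theta)A_{a,v}(t,\theta).
\end{equation}
We speak of a {\it null limit} if all the limits
\begin{equation}
W_N=\lim_{v\to1}\langle\Omega|\Phi_{a_1,v}(t_1,g_1)\cdots\Phi_{a_N,v}(t_N,g_N)|\Omega\rangle
\end{equation}
exist and are regular in the following sense.
\begin{itemize}
\item[(N1)] $W_N$ is continuous in the times, and $|W_N|\le C\prod_i\|g_i\|_\infty$ when the labels are fixed and the times are bounded.
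\end{itemize}
Fields that need smearing in time are included, since the smearing function can be made part of the label $a$. We assume that the $A_{a,v}$ do not lead from $\Omega$ to states of lower energy. This is automatic if $\Omega$ is the vacuum, or if the operators are built from $T$ and $\bar T$.

Every null limit has two further properties.
\begin{itemize}
\item[(N2)] The $W_N$ are vacuum expectation values of hermitian fields $\Phi_a(t,g)$ on a Hilbert space. The fields are covariant, and the vacuum is invariant, under rotations and time translations. The Hamiltonian satisfies $H\ge0$.
\item[(N3)] $[\Phi_a(t,g),\Phi_{a'}(t',g')]=0$ for all $t,t'$ if $g$ and $g'$ have disjoint supports.
\end{itemize}
Indeed, positivity and invariance of the correlation functions pass to the limit, and the Wightman reconstruction gives the Hilbert space. For a polynomial $P$ in the fields, $\langle P^\dagger P(t)\rangle$ is at each $v$ the Fourier transform of a positive measure on $[0,\infty)$. By L\'evy's continuity theorem the same is true of its continuous limit, so $H\ge0$. Property (N3) follows from Eqn.\ (\ref{size}), because the two operators are space-like separated when $R$ is large.

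We call any system obeying (N1)--(N3) a {\it theory on $S_n$}. Suppose that its vacuum is the only state of zero energy. Its form is then fixed by the theory of factorizable representations \cite{araki,klauder,newman}. We give the argument in the version needed here.

Let $P$ and $P'$ be polynomials in fields supported in two disjoint closed sets. By (N3),
\begin{equation}
\langle Pe^{-itH}P'\rangle=\langle P'e^{itH}P\rangle .
\end{equation}
The frequencies on the left are $\le0$ and those on the right are $\ge0$. Both sides are therefore constant and equal to their time average, which is $\langle P\rangle\langle P'\rangle$. Hence the connected function $W_N^T$ vanishes whenever the $g_i$ fall into two groups with disjoint supports. As a distribution in the angles it is supported at $\theta_1=\dots=\theta_N$. By rotation invariance it is a finite sum of derivatives of a delta function in the differences of the angles. Its Fourier coefficients in these differences form a polynomial, which is bounded by (N1) and so is constant. Thus
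\begin{equation}
W_N^T=w_N(a_1,t_1;\dots;a_N,t_N)\int d\theta\,g_1\cdots g_N ,
\label{ultra}
\end{equation}
with $w_N$ continuous in the times.

Regard the $w_N$ as one linear functional $w$ on polynomials, without constant term, in noncommuting hermitian symbols $\phi_a(t)$. Substitute $\Phi_a(t,g)$ for $\phi_a(t)$, and let $g$ tend boundedly to the characteristic function of an arc of length $\ell$. Eqn.\ (\ref{ultra}) gives $\langle P\rangle\to\ell\,w(P)+O(\ell^2)$. Dividing by $\ell$ and letting $\ell\to0$, we find that $w(P^\dagger P)\ge0$ and that $w(P^\dagger P(t))$ has only frequencies $\ge0$.

The form $w(P^\dagger P')$ therefore defines a pre-Hilbert space ${\cal D}$, whose completion $\mathfrak h$ is separable. Time translation acts on it as $e^{itK}$ with $K\ge0$. Left multiplication by $\phi_a(0)$ preserves null vectors, by the Schwarz inequality, and defines a symmetric operator $B_a$ on ${\cal D}$. Let $\eta_a\in{\cal D}$ be the class of $\phi_a(0)$. Then $w_1$ is a real constant $\mu_a$, and for $N\ge2$
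\begin{equation}
w_N=\big\langle\eta_{a_1}(t_1),\,B_{a_2}(t_2)\cdots B_{a_{N-1}}(t_{N-1})\,\eta_{a_N}(t_N)\big\rangle ,
\label{wn}
\end{equation}
where $\eta(t)=e^{itK}\eta$ and $B(t)=e^{itK}Be^{-itK}$.

We call $(\mathfrak h,K,\mu_a,\eta_a,B_a)$ the {\it one-body data}. They consist of a positive Hamiltonian $K$ on a separable Hilbert space, real numbers $\mu_a$, and vectors $\eta_a$ and symmetric operators $B_a$ on a dense domain invariant under $e^{itK}$ and the $B_a$. All the vectors $B_{a_1}(t_1)\cdots\eta_{a_N}(t_N)$ depend continuously on the times.

Conversely, any such data define a theory on $S_n$. On the Fock space over $L^2(S^1)\otimes\mathfrak h$ put
\begin{align}
\Phi[\psi,B]&=b^\dagger(\psi)+b(\psi)+d\Gamma(B),\nonumber\\
\Phi_a(t,g)&=\mu_a\int g\,d\theta+\Phi[\,g\otimes\eta_a(t),\,g\otimes B_a(t)\,].
\label{fock}
\end{align}
A product of $N\ge2$ operators $\Phi[\psi_i,B_i]$ has just one connected Wick contraction. The last factor creates a quantum, each intermediate factor acts on it, and the first factor absorbs it. Its value is
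\begin{equation}
\langle\psi_1,B_2\cdots B_{N-1}\psi_N\rangle ,
\label{chain}
\end{equation}
which reproduces Eqns.\ (\ref{ultra}) and (\ref{wn}). Generalized free fields correspond to $B_a=0$.

\subsection{The Null Limit}

We now start from arbitrary one-body data and construct the operators $A_{a,v}$. Fix a positive integer $\nu$, and consider the correlation functions with
\begin{equation}
N\le\nu,\qquad a_i\le\nu,\qquad |t_i|\le\nu,\qquad \|g_i\|_\infty+\|g_i'\|_\infty\le1 .
\label{range}
\end{equation}
We make six replacements in turn. Each changes these functions by an arbitrarily small amount, uniformly in the range (\ref{range}). In the first four it is enough to check this for the connected functions.

\medskip\noindent{\it Step 1: bounded operators.}
Passing to $\mathfrak h\oplus\mathfrak h$, $K\oplus K$, $\eta\oplus0$ and $B\oplus(-B)$ does not change $w_N$. Each new $B$ has equal deficiency indices, and so has a self-adjoint extension. Let $B^M$ be this extension multiplied by its spectral projection on $[-M,M]$. For $\psi$ in the invariant domain, the spectral theorem gives
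\begin{equation}
\|(B-B^M)\psi\|\le M^{-\nu}\|B^{\nu+1}\psi\| .
\label{trunc}
\end{equation}
Replace $B$ by $B^M$ in Eqn.\ (\ref{wn}) one factor at a time, starting from the left. In each error term, the factors to the left of $B-B^M$ have total norm at most $M^{\nu-1}$. The vector to its right lies in the invariant domain, and the norm on the right of Eqn.\ (\ref{trunc}) is continuous in the times. The total error is $O(1/M)$. We may thus assume that the $B_a$ are bounded.

\medskip\noindent{\it Step 2: a standard Hamiltonian.}
Divide $[0,\infty)$ into half-open intervals $I$ of length $\epsilon$. Each $L^2(I)$ is infinite dimensional. Hence there is an isometry $V:\mathfrak h\to L^2(\mathbb R_+,d\omega)$ that maps the spectral subspace of $K$ for $I$ into $L^2(I)$, for every $I$. Comparing both $K$ and $\omega$ with the midpoint of $I$, we get
\begin{equation}
\|e^{it\omega}V-Ve^{itK}\|\le\epsilon|t| .
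\end{equation}
Replacing $K$, $\eta$, $B$ by $\omega$, $V\eta$, $VBV^\dagger$ therefore changes $w_N$ by $O(\epsilon)$. The fields (\ref{fock}) now act on the Fock space of $X$.

\medskip\noindent{\it Step 3: finite rank.}
Replace $B$ by $\Pi B\Pi$, where the $\Pi$ are projections of finite rank tending strongly to $1$. A bounded, strongly convergent sequence of operators converges uniformly on compact sets of vectors. The vectors that occur in Eqn.\ (\ref{wn}) for $|t_i|\le\nu$ form compact sets. We may therefore assume that each $B$ is a finite sum $\sum_{j\ge1}\beta_j|e_j\rangle\langle e_j|$ with real $\beta_j$.

\medskip\noindent{\it Step 4: smearing in the angle.}
Let $\chi\ge0$ be a smooth even function with unit integral, supported in $|\theta|\le\delta$. Let $D$ be convolution with $\chi$. For each label define
\begin{equation}
A=\mu+b^\dagger(\chi\otimes\eta)+b(\chi\otimes\eta)+\sum_j\beta_j\,b^\dagger(\chi\otimes e_j)\,b(\chi\otimes e_j).
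\label{afock}
\end{equation}
Translating $A$ and integrating against $g$, we obtain
\begin{equation}
\int d\theta\,g(\theta)A(t,\theta)=\mu\int g\,d\theta+\Phi[\,(Dg)\otimes\eta(t),\,(DgD)\otimes B(t)\,].
\end{equation}
By Eqn.\ (\ref{chain}), the only change in $W_N^T$ is that $\int g_1\cdots g_N\,d\theta$ becomes
\begin{equation}
\big\langle Dg_1,(Dg_2D)\cdots(Dg_{N-1}D)Dg_N\big\rangle .
\end{equation}
For any smooth $y$ we have $\|Dy-y\|_\infty\le\delta\|y'\|_\infty$, and $D$ increases neither $\|y\|_\infty$ nor $\|y'\|_\infty$. The change is therefore $O(\delta)$. We fix a small $\delta\le1/2\nu$.

\medskip\noindent{\it Step 5: localization in time.}
The functions $\omega^3\int dt\,e^{i\omega t}\zeta(t)$, with $\zeta$ smooth and of compact support, are dense in $L^2(\mathbb R,d\omega)$. This is because such $\zeta$ are dense in the Schwartz space, and every smooth function of $\omega$ with compact support away from $0$ is $\omega^3$ times a Schwartz function.

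Given $e\in L^2(\mathbb R_+)$, extend it by zero to $\omega<0$, approximate it in this way, and put $u=\zeta(t)\chi(\theta)$. Then $\psi_u$ is close in norm to $\chi\otimes e$, and $\psi_{\bar u}$ is close to $0$. Choose $u_0$ in this way for $\eta$, and $u_j$ for $e_j$. We replace Eqn.\ (\ref{afock}) by the hermitian operator
\begin{equation}
A=\mu+X(u_0)+X(\bar u_0)+\sum_{j\ge1}\beta_j\,X(u_j)X(\bar u_j).
\label{ax}
\end{equation}
By Wick's theorem, the correlation functions of the $A(t_i,\theta_i)$ are polynomials in scalar products of translates of these vectors. Translations are unitary. The error can therefore be made small uniformly in all $t_i$ and $\theta_i$. The $u_j$ are now supported in some interval $|t|\le\tau$.

\medskip\noindent{\it Step 6: return to $S$.}
Replace $X$ by $X_v$ in Eqn.\ (\ref{ax}). Only finitely many test functions occur, together with their translates by $|t|\le\nu$ and by arbitrary angles. By Eqn.\ (\ref{clt}) the error is $O(R^{-1/2})$, uniformly for all $c$, $h$, $\bar h$ obeying Eqn.\ (\ref{hyp}) with $E\le\nu$.

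\medskip
There is thus a number $R_\nu$ such that, for $R\ge R_\nu$, the total error and $\delta+\tau/R$ are both at most $1/\nu$. Choose the $R_\nu$ increasing to infinity. For $R_\nu\le R<R_{\nu+1}$, let $A_{a,v}$ be the operator just constructed if $a\le\nu$, and zero otherwise. Then Eqn.\ (\ref{size}) holds. After a rescaling of the $g_i$, any given correlation function lies in the range (\ref{range}) for all large $\nu$, and so converges to the required value. Together with Section 2.3 this proves the following.

\begin{theorem}
Let the coupling $f(v)$ of the scalar field run in any way, and let $\Omega$ be the ground state of a sector whose energy stays bounded. For any one-body data, the theory (\ref{fock}) is a null limit. The operators $A_{a,v}$ can be taken to be polynomials of degree at most two in $X_v$. In particular, the null limits with a unique vacuum are exactly the theories on $S_n$ with a unique vacuum.
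\end{theorem}

The order of Steps 4 and 5 explains the difference from \cite{cotler}. If $\zeta$ is held fixed as $\delta\to0$, the part of $X(u)X(\bar u)$ that creates two quanta gives the smeared field a variance of order $1/\delta$. This is the divergence of composite operators found there, and scaling it away leaves a Gaussian field. Here $\zeta$ is chosen after $\delta$, so that pair creation is suppressed without any rescaling. The quadratic term then acts as a particle counter of the kind introduced by Araki and Haag \cite{ah}. It needs a long coordinate time $\tau$, but its proper duration $\tau/\gamma$ still tends to zero.

\subsection{Duality}

The operators just constructed preserve each sector $(p,m)$, and the same operators work in all sectors. With the running $f^2=F^2\gamma$, the limiting Hamiltonian is
\begin{equation}
H=\frac{F^2m^2}{4r}+d\Gamma(K).
\end{equation}
The zero mode system is the subspace with no quanta. The parameter $F$ of \cite{gy} is accompanied by an arbitrary positive operator $K$. For example, any nonempty closed subset of $[0,\infty)$ occurs as the energy spectrum of a single quantum.

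Duality acts by $f\to2/f$ and $p\leftrightarrow m$, and changes the sign of one chiral current. It leaves $T$ and $\bar T$ unchanged, and hence also the $A_{a,v}$. At the self-dual point $f^2=2$, Eqn.\ (\ref{epm}) gives $E_{pm}\to0$, so Theorem 1 applies in every sector. Self-duality thus fixes the coupling but places no restriction on the one-body data, even if only duality invariant operators are admitted.

\section{Non Linear $\sigma$-Model}

Consider next the $SU(l)$ WZW model on $S$ at its conformal point \cite{witten}. The level $k$ is a positive integer. It cannot tend to zero, as the running proposed in \cite{gy} would require. We allow $k(v)$ to be any function with values in the positive integers.

\subsection{Current Algebra}

The left and right currents generate two commuting Kac-Moody algebras of level $k$. The Sugawara construction \cite{kz} gives two Virasoro algebras (\ref{vir}), with $H=(L_0+\bar L_0)/R$. The ground state of a sector of the current algebra is annihilated by $L_n$ and $\bar L_n$ for $n>0$, and
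\begin{equation}
c=\frac{k(l^2-1)}{k+l},\qquad h=\frac{C_2}{k+l},\qquad \bar h=\frac{\bar C_2}{k+l}.
\end{equation}
Here $C_2$ and $\bar C_2$ are the Casimirs of the zero modes, normalized to equal $l$ in the adjoint representation. For every $k$ we have $1\le c<l^2-1$. Eqn.\ (\ref{hyp}) therefore holds whenever the ground state energy stays bounded, and Sections 2.2--2.4 apply without change. The operators $A_{a,v}$ are singlets of $SU(l)\times SU(l)$.

The currents were needed only to produce the stress tensor. Every unitary positive energy representation of the Virasoro algebra with $c\neq0$ has $c\ge\frac12$ \cite{fqs}. We have therefore proved a general statement.

\begin{theorem}
For each $v$ let a unitary conformal field theory with central charges $c=\bar c>0$ be given on $S$. The theory may depend on $v$ in any way, and $c$ may be unbounded. Let $\Omega$ be its vacuum, or any primary state whose energy $(h+\bar h)/R$ stays bounded. Then all the conclusions of Theorem 1 hold. The polynomials in $X_v$ that produce a given limit can be chosen independently of the model.
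\end{theorem}

\subsection{Conformal Symmetry}

The group BMS$_3$ acts on $S_n$ by
\begin{equation}
\Lambda:\ (t,\theta)\longmapsto\big(\varphi'(\theta)\,t+\alpha(\theta),\ \varphi(\theta)\big),
\end{equation}
where $\varphi$ is an orientation preserving diffeomorphism of the circle and $\alpha$ is a smooth function. It is a contraction of the conformal group of $S$ \cite{bf}. Explicitly, let $\Lambda_v$ be the conformal map
\begin{equation}
\theta_\pm\longmapsto\varphi_\pm(\theta_\pm),\qquad \varphi_\pm=\varphi\pm\alpha/R ,
\end{equation}
which is defined for large $R$. Since $t=R(\theta_+-\theta_-)/2$, we have $\Lambda_v\to\Lambda$ with all derivatives on compact sets. We now show that the contraction also holds for the quantum fields. We assume that $c=O(R)$, which is true for both of our models.

The map $\Lambda_v$ is implemented by a unitary operator ${\cal U}_v$, with
\begin{equation}
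{\cal U}_v\,T\,{\cal U}_v^\dagger=(\varphi_-')^2\,(T+\sigma)\circ\varphi_-
\end{equation}
and similarly for $\bar T$ \cite{gw,fh}. The Schwarzian term $\sigma$ is $c$ times a smooth function whose derivatives are bounded uniformly in $R$. Its Fourier coefficients thus satisfy $\sum_n|\sigma_n|=O(R)$. The Appendix shows that such shifts of $T$ and $\bar T$ do not affect Eqn.\ (\ref{clt}).

Apart from these shifts, conjugation by ${\cal U}_v$ replaces the test function $u$ of $X_v$ by $(\varphi_+'\varphi_-'u)\circ\Lambda_v^{-1}$. This tends to $u_\Lambda=(\varphi'^{\,2}u)\circ\Lambda^{-1}$. A change of variable in Eqn.\ (\ref{x}) gives $\psi_{u_\Lambda}=U_\Lambda\psi_u$, where
\begin{equation}
(U_\Lambda\psi)(\varphi(\theta),\omega)=e^{i\omega\alpha(\theta)}\,\psi(\theta,\varphi'(\theta)\omega).
\label{ul}
\end{equation}
This is the usual unitary action of BMS$_3$ on a massless particle. Let $\Gamma(U_\Lambda)$ be the corresponding unitary operator on the Fock space. Inside correlation functions, ${\cal U}_vX_v(u){\cal U}_v^\dagger$ then tends to $\Gamma(U_\Lambda)X(u)\Gamma(U_\Lambda)^\dagger$.

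Now take one-body data with $\mathfrak h=L^2(\mathbb R_+)$, $K=\omega$ and bounded $B_a$. Steps 1 and 2 are then unnecessary. Steps 3 and 4 approximate $g\otimes\eta(t)$ in norm, and $g\otimes B(t)$ strongly with bounded norms. Step 5 approximates vectors in norm. These kinds of convergence are preserved when a fixed unitary $U_\Lambda$ is applied to any of the factors. They remain uniform in the range (\ref{range}), because the times range over a compact set and the $g_i$ over a set that is precompact in the supremum norm. Step 6 holds for the transformed operators by the previous paragraph.

Given a countable subgroup of BMS$_3$, we can therefore require at stage $\nu$ that the approximation also holds when each factor is transformed by any of the first $\nu$ group elements. It follows that
\begin{equation}
{\cal U}_v\,\Phi_{a,v}(t,g)\,{\cal U}_v^\dagger\longrightarrow\Gamma(U_\Lambda)\,\Phi_a(t,g)\,\Gamma(U_\Lambda)^\dagger
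\label{inherit}
\end{equation}
inside all correlation functions, for every $\Lambda$ in the subgroup. The subgroup may be chosen dense.

\subsection{A Non-Gaussian Limit}

It remains to choose data for which the non-Gaussian fields transform among themselves. The Hankel transform
\begin{equation}
\psi(\omega)=\frac1{\sqrt2}\int_0^\infty d\lambda\,\sqrt\lambda\,J_2(\sqrt\omega\,\lambda)\,\psi(\lambda)
\end{equation}
identifies $L^2(\mathbb R_+,d\omega)$ unitarily with $L^2(\mathbb R_+,d\lambda)$. It turns $\omega$ into the operator $K$ below, which has a non-normalizable zero mode $\xi$:
\begin{equation}
K=-\partial_\lambda^2+\frac{15}{4\lambda^2},\qquad \xi(\lambda)=\kappa\,\lambda^{-3/2},\qquad K\xi=0 .
\end{equation}
Here $\kappa>0$ is arbitrary. For a real smooth function $G(\theta,\lambda)$ with compact support in $\lambda>0$, define
\begin{equation}
\rho(G)=\int d\theta\,d\lambda\;G\,(b^\dagger+\xi)(b+\xi)=\int d\theta\,d\lambda\;G\,\xi^2+\Phi[G\xi,G].
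\label{rho}
\end{equation}
Shifting $b$ by a non-normalizable zero mode is Klauder's construction \cite{klauder}. The power $3/2$ is selected by the symmetry, as we shall see. For $G=g(\theta)G_a(\lambda)$, with the $G_a$ running through a countable dense set, Eqn.\ (\ref{rho}) has the form (\ref{fock}), with $\eta_a=G_a\xi$ and the bounded operators $B_a=G_a$. Theorem 2 and Eqn.\ (\ref{inherit}) therefore apply. All correlation functions are finite at all times. The vacuum is unique because $K$ has no normalizable zero mode.

For $\alpha=0$, Eqn.\ (\ref{ul}) becomes
\begin{equation}
(U_\Lambda\psi)(\varphi(\theta),\lambda)=\varphi'(\theta)^{-3/4}\,\psi\big(\theta,\lambda/\sqrt{\varphi'(\theta)}\,\big).
\end{equation}
This map leaves $\lambda^{-3/2}$ invariant, and no other power. It therefore sends $G\xi$ to $\tilde G\xi$, and multiplication by $G$ to multiplication by $\tilde G$, where $\tilde G(\varphi(\theta),\sqrt{\varphi'}\lambda)=G(\theta,\lambda)$. The measure $\xi^2d\theta\,d\lambda$ is invariant as well. A supertranslation acts as $e^{i\alpha(\theta)K}$, which is time evolution at each angle separately. The density defined by Eqn.\ (\ref{rho}) thus obeys
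\begin{equation}
\Gamma(U_\Lambda)\,\rho(t,\theta,\lambda)\,\Gamma(U_\Lambda)^\dagger
=\varphi'^{\,3/2}\,\rho\big(\varphi't+\alpha,\ \varphi(\theta),\ \sqrt{\varphi'}\,\lambda\big)
\end{equation}
for every $\Lambda$ in BMS$_3$. The vacuum is invariant.

By Eqn.\ (\ref{chain}), the connected functions at equal times are
\begin{equation}
\langle\rho(G_1)\cdots\rho(G_N)\rangle^T=\kappa^2\int\frac{d\theta\,d\lambda}{\lambda^3}\,G_1\cdots G_N .
\label{poisson}
\end{equation}
They are nonzero at every order. The commutators are also different from those of a generalized free field. Since $K\xi=0$, the time derivative $\dot\rho(G)$ is obtained by replacing $G$ with the operator $i[K,G]$ in Eqn.\ (\ref{rho}). The shift by $\xi$ preserves the canonical commutation relations, and $[G_1,i[K,G_2]]=2i\,\partial_\lambda G_1\partial_\lambda G_2$. Hence
\begin{equation}
[\rho(G_1),\dot\rho(G_2)]=2i\,\rho(\partial_\lambda G_1\,\partial_\lambda G_2),
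\end{equation}
which is not a c-number.

Finally, Eqn.\ (\ref{poisson}) gives the cumulants of a Poisson process of intensity $\kappa^2\lambda^{-3}d\theta\,d\lambda$. The Fock space is the $L^2$ space of this process, with $\rho(G)$ acting by multiplication. The number of points with $\lambda>\epsilon$ has mean $\pi\kappa^2/\epsilon^2$. By the law of large numbers, $\epsilon^2$ times this number tends almost surely to $\pi\kappa^2$ as $\epsilon\to0$. The measures for different $\kappa$ are thus mutually singular, and no unitary map intertwines the corresponding fields. We have obtained the following result.

\begin{theorem}
The fields (\ref{rho}) define, for $\kappa>0$, mutually inequivalent theories on $S_n$. Each is unitary, non-Gaussian and BMS$_3$ invariant, and has a unique vacuum and finite correlation functions. Each is a null limit of every model in Theorem 2. If $c=O(R)$, the limit can be taken so that the conformal transformations of $S$ converge, in the sense of Eqn.\ (\ref{inherit}), to the action of any prescribed countable subgroup of BMS$_3$.
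\end{theorem}

\section{Conclusion}

We have determined the regular null limits with a unique vacuum for conformal field theories on a cylinder. For the scalar field, the modes with wave number of order $\gamma$ keep a finite energy. Local operators made from them give every regular theory that locality, unitarity and positivity of the energy allow, when the vacuum is unique. The freedom in the quantization is a whole quantum mechanical system, and duality does not reduce it.

The WZW model has the same limits, as does every other unitary conformal field theory. The reason is that the single field $T\bar T$ generates them all, and its limit does not depend on the model. The limits include Klauder's non-Gaussian type of quantization, in a version with full BMS$_3$ symmetry.

These results have a definite scope. The operators depend on $v$ and are extended, although their proper size vanishes. We make no claim that the same limits can be reached with fixed pointlike fields. Condition (N1) excludes derivatives of delta functions in the angle. Limits with degenerate vacua, which can carry static long range correlations, have not been classified. The fields of Section 3.3 are non-Gaussian, but the Hamiltonian is $d\Gamma(K)$, as in all the ultralocal models considered here, so its quanta do not scatter. Their supertranslation symmetry is unbroken, and they are not the holographic duals sought in \cite{cdj}.

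A static circle just outside a non-rotating black hole in $2+1$ dimensions also has the metric (\ref{metric}), with $1/\gamma$ the redshift factor. Theorem 2 applies as this circle approaches the horizon, provided the field is in its ground state. A state at the Hawking temperature is not covered by Eqn.\ (\ref{hyp}), and the classification in that case remains open.

\appendix
\section{Appendix}

Here we prove Eqn.\ (\ref{clt}). For use in Section 3.2, we allow $L_n$ and $\bar L_n$ to be shifted by numbers $\sigma_n$ and $\bar\sigma_n$ with $\sum_n(|\sigma_n|+|\bar\sigma_n|)\le ER$. The shifts may differ from one factor to another. Constants $C$ depend only on the quantities listed below Eqn.\ (\ref{clt}).

Let $\hat u(\omega,j)=\int dt\,d\theta\,u\,e^{-i\omega t+ij\theta}$. The left side of Eqn.\ (\ref{clt}) is
\begin{equation}
\Big(\frac{96}{\sqrt\pi\,cR^{7/2}}\Big)^N\sum_{n_i,m_i}\ \prod_{i=1}^N\hat u_i\Big(\frac{n_i+m_i}{R},\,n_i-m_i\Big)\,
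\langle L_{n_1}\cdots L_{n_N}\rangle\langle\bar L_{m_1}\cdots\bar L_{m_N}\rangle ,
\label{sum}
\end{equation}
with the shifts understood. Put $j_i=n_i-m_i$. The test functions are smooth and $R\ge1$, so for every $\nu$
\begin{equation}
\Big|\hat u_i\Big(\frac{n_i+m_i}{R},j_i\Big)\Big|\le C_\nu\,(1+|n_i|/R)^{-\nu}(1+|j_i|)^{-\nu}.
\label{decay}
\end{equation}

We first bound the connected expectation values. They are defined by
\begin{equation}
\langle Y_1\cdots Y_N\rangle=\sum_{\cal P}\prod_{I\in{\cal P}}\Big\langle\prod_{i\in I}Y_i\Big\rangle^T ,
\label{cum}
\end{equation}
where ${\cal P}$ runs over the partitions of $\{1,\dots,N\}$ and the order within each block $I$ is kept. Three rules for two or more entries follow from Eqn.\ (\ref{cum}) by induction. The connected function vanishes if one entry is a c-number. It vanishes if $\Omega$ is an eigenvector of the last entry. Exchanging two neighbouring entries changes it by the connected function in which they are replaced by their commutator.

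By the first rule the shifts enter only the one point functions, which satisfy
\begin{equation}
\sum_n|\langle L_n+\sigma_n\rangle|\le h+\sum_n|\sigma_n|\le2ER .
\label{one}
\end{equation}
A connected function with $k\ge2$ entries vanishes unless its mode numbers add up to zero. For $k=2$ we have
\begin{equation}
\langle L_nL_{-n}\rangle^T=\frac c{12}(n^3-n)+2nh\qquad(n>0),
\label{two}
\end{equation}
and zero for $n\le0$. For all $k\ge2$ we claim that
\begin{equation}
|\langle L_{n_1}\cdots L_{n_k}\rangle^T|\le C\,c\,M^{k+1},\qquad M=R+\max_i|n_i| .
\label{bound}
\end{equation}
For $k=2$ this follows from Eqns.\ (\ref{two}) and (\ref{hyp}). For $k\ge3$ we may assume that the $n_i$ add up to zero, so that one of them is $\ge0$. Move that entry to the last place, where the connected function vanishes. Each exchange produces a function with $k-1\ge2$ entries, multiplied by $n_i-n_{i'}$. The central term drops out by the first rule. Since $|n_i-n_{i'}|\le2M$ and $M$ is at most doubled, Eqn.\ (\ref{bound}) follows by induction.

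Now expand the two expectation values in Eqn.\ (\ref{sum}) over partitions ${\cal P}$ and $\bar{\cal P}$, and consider one pair of partitions. Let $q$ be the total number of their blocks, and $s$ the number of these blocks that have one element. Let $d$ be the number of blocks in their join, the finest partition coarser than both.

By Eqn.\ (\ref{bound}), the $q-s$ blocks with two or more elements contribute at most
\begin{equation}
C\,c^{\,q-s}R^{\,2N+q-2s},
\end{equation}
times a fixed power of $\prod_i(1+|n_i|/R)(1+|j_i|)$. That power is absorbed by Eqn.\ (\ref{decay}). Since $0\le q-s\le N$ and $c\ge\frac12$, we have $c^{\,q-s-N}\le2^N$.

Fix the $j_i$, and fix the mode numbers in the one element blocks. The sum of the $n_i$ over each of the $q$ blocks is then prescribed. The characteristic vectors of the blocks of ${\cal P}$ and of $\bar{\cal P}$ span two subspaces of $\mathbb R^N$. Their intersection consists of the vectors that are constant on the blocks of the join, and has dimension $d$. The $q$ linear conditions therefore have rank $q-d$, and $N-q+d$ of the $n_i$ determine the others.

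By Eqn.\ (\ref{decay}), the sum over these free variables gives at most $CR^{N-q+d}$, times a rapidly decreasing function of the $j_i$. By Eqn.\ (\ref{one}), the sum over the mode numbers in the one element blocks gives at most $CR^s$. The sum over the $j_i$ converges. The pair of partitions thus contributes at most
\begin{equation}
C\,R^{-7N/2}\,R^{\,2N+q-2s}\,R^{\,N-q+d}\,R^{\,s}=C\,R^{\,d-N/2-s}.
\label{power}
\end{equation}

Suppose that the join has $s_0$ blocks with one element. Then $2s_0\le s$ and $d\le(N+s_0)/2$. If $s>0$, the exponent in Eqn.\ (\ref{power}) is at most $-3s/4$. If $s=0$, it is at most $-\frac12$, unless every block of the join has exactly two elements. In that case ${\cal P}=\bar{\cal P}$ is a pairing. Up to $O(R^{-1/2})$, Eqn.\ (\ref{sum}) is therefore given by Wick's theorem, with the contraction
\begin{equation}
\frac{96^2}{\pi c^2R^7}\sum_{n,m>0}\hat u(\omega,j)\,\hat u'(-\omega,-j)\,\langle L_nL_{-n}\rangle^T\langle\bar L_m\bar L_{-m}\rangle^T ,
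\label{pair}
\end{equation}
where $\omega=(n+m)/R$ and $j=n-m$.

Eqns.\ (\ref{two}) and (\ref{hyp}) give
\begin{equation}
\frac{\langle L_nL_{-n}\rangle^T}{cR^3}=\frac1{12}\Big(\frac nR\Big)^3+O\Big(\frac n{R^2}\Big),
\end{equation}
and $n/R$ and $m/R$ equal $\omega/2\pm j/2R$. At fixed $j$, the sum in Eqn.\ (\ref{pair}) is a Riemann sum in $\omega$ with step $2/R$. The summand and its derivative in $\omega$ decrease rapidly in both $\omega$ and $j$. Up to $O(1/R)$, Eqn.\ (\ref{pair}) therefore equals
\begin{equation}
\frac1{2\pi}\sum_j\int_0^\infty d\omega\,\omega^6\,\hat u(\omega,j)\,\hat u'(-\omega,-j)=\langle\psi_{\bar u},\psi_{u'}\rangle ,
\end{equation}
where we have used $96^2/(12^2\cdot2^7)=\frac12$ and Parseval's formula. This is the contraction $\langle0|X(u)X(u')|0\rangle$, and Eqn.\ (\ref{clt}) follows.

\end{document}
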